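\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Rigidity of the $\frac12$-property]
{Rigidity of the $\frac12$-property in space-forms\\ via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

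\begin{abstract}
Give temperature $1$ to a smooth domain of a $3$-dimensional space-form and
temperature $0$ to its complement, and let heat diffuse. When does the
boundary stay at temperature $\frac12$ forever? Bisterzo and Savo proved that
this happens exactly when the boundary is totally geodesic, a right helicoid
in $\rr^3$, the Clifford torus in $\sss^3$, or a minimal helicoid in $\hh^3$.

We give a short, self-contained proof that treats the three geometries at
once. It needs no heat flow asymptotics, no boundary value problem and no
prior classification of ruled minimal surfaces. The main step is to apply
Green's formula to the support function of the boundary and to its cube.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $\frac12$-property and the main result}
Let $M_\sigma$ be $\rr^3$, $\sss^3$ or $\hh^3$, according as the curvature
$\sigma$ is $0$, $1$ or $-1$. Our sign convention is $\Delta=\dv\nabla$. The
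\emph{Cauchy temperature} $u_C$ of a domain $\Omega\subset M_\sigma$ is the
unique bounded solution of
\[
\partial_tu_C=\Delta u_C\quad\text{in }(0,\infty)\times M_\sigma,
\qquad u_C(0,\cdot)=\chi_\Omega .
\]

\begin{definition}
$\Omega$ has the \emph{$\frac12$-property} if $u_C(t,p)=\frac12$ for every
$t>0$ and every $p\in\partial\Omega$.
\end{definition}

\noindent\textbf{Assumptions on $\Omega$.} They are those of \cite{BS25}. The
open sets $\Omega_+=\Omega$ and $\Omega_-=M_\sigma\setminus\overline\Omega$
have the same boundary $\Sigma$, a smooth connected embedded surface, which
need not be compact. We write $N$ for its unit normal pointing into $\Omega$,
$S$ for its shape operator and $K$ for its Gaussian curvature.

\medskip
To describe the examples, let $\sn r$ be $r$, $\sin r$ or $\sinh r$ for
$\sigma=0,1,-1$, and let $\cs=\sn'$. Thus $\cs'=-\sigma\sn$ and
$\cs^2+\sigma\sn^2=1$. We realize $M_\sigma$ as the component through
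$(1,0,0,0)$ of
\[
\{z\in\rr^4:\ z_0^2+\sigma(z_1^2+z_2^2+z_3^2)=1\},
\]
with the metric induced by $\sigma\,dz_0^2+dz_1^2+dz_2^2+dz_3^2$. For
$\alpha>0$, the \emph{helicoid} $\Sigma^\alpha$ is the image of the immersion
$X^\alpha:\rr^2\to M_\sigma$,
\begin{equation}\label{helicoid}
X^\alpha(\theta,\tau)=\big(\cs\tau\,\cs(\alpha\theta),\
\cs\tau\,\sn(\alpha\theta),\ \sn\tau\,\cos\theta,\ \sn\tau\,\sin\theta\big).
\end{equation}

\begin{theoremA}[Bisterzo and Savo \cite{BS25}]\label{main}
A domain $\Omega\subset M_\sigma$ has the $\frac12$-property if and only if
$\Sigma$ is totally geodesic or is congruent to:
\begin{enumerate}
\item[1)] a right helicoid $\Sigma^\alpha$, $\alpha>0$, in $\rr^3$;
\item[2)] the Clifford torus $\Sigma^1$, in $\sss^3$;
\item[3)] a hyperbolic helicoid $\Sigma^\alpha$, $\alpha>0$, in $\hh^3$.
\end{enumerate}
\end{theoremA}

The purpose of this paper is to give a simpler proof of this theorem.

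\subsection{Uniform density and the argument in \cite{BS25}}
Say that $\Sigma$ \emph{bisects} a geodesic ball $B$ if
$|B\cap\Omega_+|=|B\cap\Omega_-|$. The domain is \emph{$\frac12$-uniformly
dense} if $\Sigma$ bisects all balls centered on $\Sigma$. Cimmino \cite{Ci}
asked for the domains of $\rr^3$ with this property. By expanding the density
to fifth order in the radius, Nitsche \cite{Ni95} showed that they are bounded
by planes or helicoids. The Euclidean case of Theorem~\ref{main} was deduced
from his result; see \cite{MPS06,CSU23}.

The only earlier proof we know for $\sigma\neq0$ is that of \cite{BS25}. It
first proves a uniqueness theorem on unbounded domains, in order to replace
$u_C$ by the solution of a Dirichlet problem. It then extends Savo's expansion
of the Dirichlet heat flow \cite{Sa04} to such domains, and evaluates the
coefficient of $t^2$, which is given by a fifth-order operator. The outcome is
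that $\Sigma$ is minimal and satisfies the \emph{divergence condition}
\begin{equation}\label{dc}
\dv(S\nabla K)=0 .
\end{equation}
A case analysis of nine relations among Taylor coefficients, modelled on
\cite{Ni95}, shows next that $\Sigma$ is ruled. The classifications of ruled
minimal surfaces in \cite{Ca42,La70,dCD83} finish the argument.

\subsection{The strategy of proof; the support function}
We keep \eqref{dc} as the intermediate step, and prove Theorem~\ref{main} in
the following form. It also contains the other two characterizations of these
surfaces given in \cite{BS25}.

\begin{theoremA}\label{equiv}
For a domain $\Omega\subset M_\sigma$, the conditions below are equivalent.
\begin{enumerate}
\item[a)] $\Omega$ has the $\frac12$-property.
\item[b)] $\Omega$ is $\frac12$-uniformly dense.
\item[c)] $\Sigma$ is a minimal surface on which \eqref{dc} holds.
\item[d)] $\Sigma$ is one of the surfaces in Theorem~\ref{main}.
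\end{enumerate}
\end{theoremA}

The main new step is b) $\Rightarrow$ c). Let $h$ be the support function of
$\Sigma$ with respect to a point $p\in\Sigma$. Condition b) makes the
integrals of $h$ over small circles around $p$ vanish, and minimality follows
at once. We never expand these integrals to high order. Instead, Green's
formula for $h$ and for $h^3$ gives two independent linear relations between
the leading coefficients of the integrals of $h^3$ and of $Kh$. Both
coefficients therefore vanish, and the second is a nonzero multiple of
$\dv(S\nabla K)(p)$.

For c) $\Rightarrow$ d) we use the same coordinates and the same function $Q$
as \cite[Section 6]{BS25}, where the method is traced back to Nitsche. Our
identity \eqref{key} appears, at the origin, among the relations in
\cite[Appendix C]{BS25}. The observation here is that using it at every point
makes the rest of that analysis unnecessary. An elementary ODE then identifies
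the surface.

\subsection{Related results}
Lemma~\ref{balance} is a case of the balance law of Magnanini and Sakaguchi;
see \cite{MS02}, and \cite{Liu} for an extension of that paper to space-forms.
The symmetry argument of Section~\ref{sec:suff} condenses those of
\cite{CSU23,BS25}. The formulas for $\nabla h$ and $\Delta h$ are classical,
and the ODE of Section~\ref{sec:end} is solved by the method of Ermakov and
Pinney \cite{Pi50}. We include proofs of all of these.

\subsection{Scheme of the paper}
Section~\ref{sec:prep} proves a) $\Rightarrow$ b) and introduces the circle
integrals. Section~\ref{sec:suff} proves d) $\Rightarrow$ a), and
Section~\ref{sec:div} proves b) $\Rightarrow$ c). Sections~\ref{sec:rig}
and~\ref{sec:end} prove c) $\Rightarrow$ d). The Appendix, which is not used
elsewhere, reproves the minimality theorem of \cite{BS25} for general ambient
manifolds.

\section{Preparatory results}\label{sec:prep}

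We use the equations of Gauss and Codazzi and the following textbook facts.
\begin{itemize}
\item A solution of $W_t=W_{rr}$ is real-analytic in $r$ at each fixed time.
\item A smooth even function of $r$ is a smooth function of $r^2$.
\item A minimal surface in $M_\sigma$ is real-analytic, and its Hopf
differential is holomorphic.
\item (Bonnet) Two immersions of a connected surface in $M_\sigma$ with the
same first and second fundamental forms differ by an isometry of $M_\sigma$.
\end{itemize}

\subsection{The balance law}

\begin{lemma}\label{balance}
If $u_C(t,p)=\frac12$ for all $t>0$, then $\Sigma$ bisects every ball centered
at $p$.
\end{lemma}

\begin{proof}
For $t>0$ and $r\in\rr$, let $U(t,r)$ be the mean of
$2u_C(t,\exp_p(r\omega))-1$ over the unit vectors $\omega\in T_pM_\sigma$.
This function is smooth. Averaging the heat equation in polar coordinates
gives $U_t=U_{rr}+2\frac{\cs r}{\sn r}U_r$ wherever $\sn r\ne0$. Hence
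$W=e^{-\sigma t}\sn(r)\,U$ solves $W_t=W_{rr}$ on $(0,\infty)\times\rr$.

Since $U(t,0)=0$, both $W$ and $W_r$ vanish along $r=0$. So do
$\partial_r^{2j}W=\partial_t^jW$ and $\partial_r^{2j+1}W=\partial_t^jW_r$, for
every $j$. By analyticity, $W\equiv0$. Thus $2u_C(t,\cdot)-1$ has integral
zero over each ball centered at $p$. Let $t\to0$.
\end{proof}

\subsection{The support function}
Fix $p\in\Sigma$, and define a smooth function on $M_\sigma$ by
\[
\rho(q)=\int_0^{\operatorname{dist}(p,q)}\sn r\,dr .
\]
Let $D$ be the connection of $M_\sigma$, so that $SY=-D_YN$. The ambient
gradient $Z$ of $\rho$ satisfies
\[
D_YZ=(1-\sigma\rho)Y,\qquad |Z|^2=P(\rho),\qquad
\text{where}\quad P(s)=2s-\sigma s^2 .
\]
(In $\rr^3$, $Z$ is the position vector and $\rho=\frac12|Z|^2$.) The
\emph{support function} of $\Sigma$ is $h=\scal ZN$. From here until the
Appendix, $\nabla$ and $\Delta$ refer to $\Sigma$. Differentiating
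$Z=\nabla\rho+hN$ along $\Sigma$ and separating tangential and normal parts,
we obtain
\begin{equation}\label{basic}
\nabla^2\rho=(1-\sigma\rho)I+hS,\qquad \nabla h=-S\nabla\rho,\qquad
|\nabla\rho|^2=P(\rho)-h^2 .
\end{equation}
In particular, at $p$ we have $h=0$, $\nabla h=0$ and $\nabla^2h=-S$.

\begin{lemma}\label{morse}
There are coordinates $x=(x_1,x_2)$ on $\Sigma$, centered at $p$, in which
$\rho=\frac12|x|^2$ and $g_{ij}=\delta_{ij}+O(|x|^2)$.
\end{lemma}

\begin{proof}
We follow the usual proof of the Morse lemma. Let $\xi$ be normal coordinates
of $\Sigma$ at $p$. By \eqref{basic}, $\nabla^2\rho=I+O(|\xi|^2)$, and
integration along geodesics gives $2\rho=|\xi|^2+O(|\xi|^4)$. By Taylor's
formula with integral remainder, $2\rho=\scal{A(\xi)\xi}{\xi}$ for a smooth
symmetric matrix $A=I+O(|\xi|^2)$. Take $x=A^{1/2}\xi=\xi+O(|\xi|^3)$.
\end{proof}

\subsection{Circle integrals}
For small $\varepsilon>0$, the set $\Sigma\cap\{\rho<\varepsilon\}$ is the
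coordinate disc $|x|^2<2\varepsilon$. Its area element is $J\,dx$, with
$J=1+O(|x|^2)$. For a smooth function $f$ on $\Sigma$ and
$0\le s<\varepsilon$, set
\[
[f](s)=\int_0^{2\pi}(fJ)\big(\sqrt{2s}\cos\theta,\sqrt{2s}\sin\theta\big)
\,d\theta .
\]
Functions of $\rho$ can be taken out of the bracket, and polar coordinates
give
\begin{equation}\label{coarea}
\int_\Sigma\phi(\rho)f=\int_0^\varepsilon\phi(s)\,[f](s)\,ds
\qquad\text{for all }\phi\in C_c^\infty(0,\varepsilon).
\end{equation}
Being a smooth even function of $\sqrt{2s}$, $[f]$ is smooth on
$[0,\varepsilon)$. Its Taylor series is
\begin{equation}\label{taylor}
[f](s)\sim\sum_{j\ge0}(2s)^j\int_{|x|=1}(fJ)_{2j},
\end{equation}
where $F_n$ denotes the homogeneous term of degree $n$ in the Taylor series of
a function $F$ at $x=0$.

\section{Sufficiency}\label{sec:suff}

\begin{theorem}\label{suff}
If $\Sigma$ is one of the surfaces in Theorem~\ref{main}, then $\Omega$ has
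the $\frac12$-property.
\end{theorem}

\begin{proof}
Given $p\in\Sigma$, we find an isometry $\Psi$ that preserves $\Sigma$, fixes
$p$ and reverses $N(p)$. If $\Sigma$ is totally geodesic, reflect in $\Sigma$.
If $\Sigma=\Sigma^\alpha$, the translations of $\theta$ in \eqref{helicoid}
are induced by screw motions about the geodesic $z_2=z_3=0$, so we may assume
that $p$ lies on the ruling $\theta=0$. The half-turn
$\Psi(z)=(z_0,-z_1,z_2,-z_3)$ about this ruling sends $X^\alpha(\theta,\tau)$
to $X^\alpha(-\theta,\tau)$, and has the required properties.

As $\Sigma$ is connected, $\Omega_+$ and $\Omega_-$ are the components of its
complement, and $\Psi$ exchanges them. By uniqueness of bounded solutions,
$u_C(t,\Psi(\cdot))=1-u_C(t,\cdot)$. Now evaluate at $p$.
\end{proof}

\section{Minimality and the divergence condition}\label{sec:div}

This section contains the main step.

\begin{theorem}\label{div}
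Suppose that, for each $p\in\Sigma$, the surface $\Sigma$ bisects all
sufficiently small balls centered at $p$. Then $\Sigma$ is minimal and
satisfies \eqref{dc}.
\end{theorem}

\subsection{Minimality}
Fix $p\in\Sigma$, take $\varepsilon$ small, and let
$\phi\in C_c^\infty(0,\varepsilon)$. The ambient divergence of $\phi(\rho)Z$
is a radial function. By hypothesis, its integrals over $\Omega_+$ and
$\Omega_-$ are therefore equal. By the divergence theorem, they are
$\mp\int_\Sigma\phi(\rho)h$. Hence both vanish, and \eqref{coarea} gives
\begin{equation}\label{zero}
[h]\equiv0 .
\end{equation}
Since $h_2=-\frac12\scal{S_px}{x}$, formula \eqref{taylor} gives
$[h]=-\pi(\tr S_p)\,s+O(s^2)$. So $\tr S_p=0$. As $p$ is arbitrary, $\Sigma$
is minimal.

\subsection{Green's formula}
Let $\pm k$, with $k\ge0$, be the principal curvatures. Then $S^2=k^2I$, and
the equations of Gauss and Codazzi give $k^2=\sigma-K$ and $\dv S=0$. From
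\eqref{basic} we get
\[
\Delta\rho=P'(\rho),\qquad
\Delta h=-\tr(S\nabla^2\rho)=-2k^2h,\qquad
|\nabla h|^2=k^2\big(P(\rho)-h^2\big).
\]
Consequently,
\begin{align*}
\Delta(h^3)&=3h^2\Delta h+6h|\nabla h|^2=6P(\rho)\,k^2h-12k^2h^3,\\
\Delta(\phi(\rho))&=(P\phi')'(\rho)-h^2\phi''(\rho).
\end{align*}
By \eqref{coarea}, Green's formula
$\int_\Sigma\phi(\rho)\Delta f=\int_\Sigma f\Delta(\phi(\rho))$, valid for all
$\phi\in C_c^\infty(0,\varepsilon)$, says that
\begin{equation}\label{green}
[\Delta f]=\big(P[f]'\big)'-[h^2f]'' .
\end{equation}
Put $y=[h^3]$. Taking $f=h$ and $f=h^3$ in \eqref{green}, and using
\eqref{zero}, we find
\begin{align}
2[k^2h]&=y'',\label{one}\\
6P[k^2h]-12[k^2h^3]&=(Py')'-[h^5]''.\label{two}
\end{align}

\subsection{Proof of Theorem~\ref{div}}
Rotate the coordinates so that $\scal{S_px}{x}=2k(p)x_1x_2$, that is,
$h_2=-k(p)x_1x_2$. If $m$ is odd, $(x_1x_2)^m$ has integral zero on the unit
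circle. So, by \eqref{taylor},
\[
[fh^m]=O(s^{m+1})\qquad\text{for $m$ odd and $f$ smooth.}
\]
Thus $y=as^4+O(s^5)$ for some $a\in\rr$, while $[k^2h^3]$ and $[h^5]''$ are
$O(s^4)$. By \eqref{one}, $[k^2h]=6as^2+O(s^3)$. Comparing the coefficients of
$s^3$ in \eqref{two} now gives
\[
72a=32a .
\]
Hence $a=0$ and $[k^2h]=O(s^3)$. In view of \eqref{zero}, this means that
\begin{equation}\label{small}
\big[(K-K(p))\,h\big]=O(s^3).
\end{equation}

It remains to read off the coefficient of $s^2$ in \eqref{small}. The function
$(K-K(p))h$ is $O(|x|^3)$ and $J=1+O(|x|^2)$, so the term of degree four in
their product is $K_1h_3+K_2h_2$. By Lemma~\ref{morse} and $\nabla h(p)=0$,
the flat Laplacian of $h$ equals $\Delta h+O(|x|^2)$. This is $O(|x|^2)$,
because $\Delta h=-2k^2h$. So $h_3$ is a harmonic cubic, and it is orthogonal
on the unit circle to the linear function $K_1$. We are left with
\[
0=\int_{|x|=1}K_2h_2=-\frac\pi4\,k(p)\,\partial_1\partial_2K(p).
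\]
The Christoffel symbols vanish at $p$ and $\dv S=0$. Therefore, at $p$,
\[
\dv(S\nabla K)=\tr(S\nabla^2K)=2k\,\partial_1\partial_2K=0 ,
\]
which proves the theorem. \qed

\section{Rigidity of the divergence condition}\label{sec:rig}

\begin{theorem}\label{rig}
Let $\Sigma$ be a minimal surface that satisfies \eqref{dc} and is not totally
geodesic. Then some open subset of $\Sigma$ has coordinates $(u,v)$ in which
the fundamental forms are
\begin{equation}\label{forms}
g=E\,(du^2+dv^2),\qquad \II=2\,du\,dv,
\end{equation}
with $E$ depending on $u$ alone.
\end{theorem}

\begin{proof}
Near a point where $k>0$, the Hopf differential is holomorphic and nonzero. A
suitable constant multiple of a primitive of its square root is a conformal
coordinate $w=u+iv$ with $\II=\operatorname{Im}(dw^2)$. This gives
\eqref{forms} with $E=E(u,v)=1/k$. Set $Q=k^3$. Since $K=\sigma-k^2$ and
$\nabla_{\partial_u}\partial_v=-(k_v\partial_u+k_u\partial_v)/(2k)$, we have
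\[
\dv(S\nabla K)=2k^2\,\nabla^2K(\partial_u,\partial_v)
=-4k^2(kk_{uv}+2k_uk_v)=-\tfrac43\,k\,Q_{uv}.
\]
So $Q_{uv}=0$. The Gauss equation
$\sigma-k^2=\frac k2(\partial_u^2+\partial_v^2)\log k$ becomes
\[
Q(Q_{uu}+Q_{vv})-Q_u^2-Q_v^2=\psi(Q),\qquad
\psi(Q)=6\sigma Q^{5/3}-6Q^{7/3}.
\]
Apply $\partial_u$, $\partial_v$ and $\partial_u\partial_v$ to it:
\begin{align*}
QQ_{uuu}+Q_u(Q_{vv}-Q_{uu})&=\psi'(Q)\,Q_u,\\
QQ_{vvv}-Q_v(Q_{vv}-Q_{uu})&=\psi'(Q)\,Q_v,\\
Q_vQ_{uuu}+Q_uQ_{vvv}&=\psi''(Q)\,Q_uQ_v .
\end{align*}
Multiply these equations by $Q_v$, $Q_u$ and $-Q$ respectively, and add. The
left sides cancel, and so
\begin{equation}\label{key}
0=\big(2\psi'(Q)-Q\psi''(Q)\big)Q_uQ_v
=\tfrac43\,k^2(10\sigma-7k^2)\,Q_uQ_v .
\end{equation}
On the open set where $Q_uQ_v\ne0$, this forces $k$, and hence $Q$, to be
constant. That set is therefore empty. So either $Q_u\equiv0$, or $Q_v$
vanishes on the nonempty open set where $Q_u\neq0$. Pass to a small rectangle
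and, if necessary, exchange $u$ and $v$.
\end{proof}

\section{End of proof}\label{sec:end}

Only c) $\Rightarrow$ d) is left. Assume c), and suppose that $\Sigma$ is not
totally geodesic, so that Theorem~\ref{rig} applies.

\subsection{$\Sigma$ contains a piece of a helicoid}
Put $b=\sqrt E$, and replace $u$ by $\tau$, where $d\tau=b\,du$ and $\tau=0$
at some point of the chart. Then
\[
g=d\tau^2+b(\tau)^2dv^2,\qquad \II=2b(\tau)^{-1}d\tau\,dv,
\]
and the Gauss equation reads $b''+\sigma b=b^{-3}$. Let $\gamma:\rr\to\rr^2$
solve
\[
\gamma''+\sigma\gamma=0,\qquad \gamma(0)=(b(0),0),\qquad
\gamma'(0)=(b'(0),1/b(0)).
\]
Then $\det(\gamma,\gamma')\equiv1$, whence
$|\gamma|''+\sigma|\gamma|=|\gamma|^{-3}$. The initial data agree, so
$b=|\gamma|$.

The curve $\gamma$ is a line, an ellipse or a branch of a hyperbola, so
$|\gamma|^2$ attains a minimum $\alpha>0$ on $\rr$. Translate $\tau$ so that
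this happens at $\tau=0$ (which may now lie outside the chart). Then
$\gamma(0)\perp\gamma'(0)$ and $|\gamma'(0)|^2=1/\alpha$, so that
\[
b^2=|\gamma|^2=\alpha\cs^2\tau+\alpha^{-1}\sn^2\tau .
\]
If $\sigma=1$, then $\alpha\le1$, because $\alpha$ is the minimum. With
$v=\sqrt\alpha\,\theta$ and $G=\alpha^2\cs^2\tau+\sn^2\tau$, we arrive at
\[
g=d\tau^2+G\,d\theta^2,\qquad \II=2\alpha\,G^{-1/2}\,d\tau\,d\theta .
\]

These are the fundamental forms of $X=X^\alpha$. Indeed, the vectors $X_\tau$,
$e_1=(-\sigma\sn(\alpha\theta),\cs(\alpha\theta),0,0)$ and
$e_2=(0,0,-\sin\theta,\cos\theta)$ are orthonormal, and
\[
X_\theta=\alpha\cs\tau\,e_1+\sn\tau\,e_2,\qquad
X_{\theta\tau}=-\sigma\alpha\sn\tau\,e_1+\cs\tau\,e_2 .
\]
The unit normal $G^{-1/2}(\alpha\cs\tau\,e_2-\sn\tau\,e_1)$ has inner product
$\alpha G^{-1/2}$ with $X_{\theta\tau}$, and is orthogonal to $X_{\tau\tau}$
and $X_{\theta\theta}$. By Bonnet's theorem, after moving $\Sigma$ by an
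isometry, $X$ maps a nonempty open subset of $\rr^2$ into $\Sigma$.

\subsection{$\Sigma$ is the whole helicoid}
The map $X$ is analytic, and the closed set $\Sigma$ is locally the zero set
of an analytic function. So the interior of $X^{-1}(\Sigma)$ is closed in
$\rr^2$. It is nonempty, hence $X(\rr^2)\subset\Sigma$. As $X$ is an
immersion, its image is open in $\Sigma$.

If $\sigma\le0$, formula \eqref{helicoid} shows that $X$ is proper, so the
image is also closed.

If $\sigma=1$, write
$X=(\cos\tau\,e^{i\alpha\theta},\sin\tau\,e^{i\theta})\in\mathbb C^2$. The
parameters $(\theta,\tau)=(0,\frac\pi2)$ and $(\pi,-\frac\pi2)$ both give the
point $(0,1)$. The first shows that the tangent plane of $\Sigma$ there is
spanned by $(1,0)$ and $(0,i)$. The second shows that this plane contains
$(e^{i\pi\alpha},0)$. Since $0<\alpha\le1$, we get $\alpha=1$. The image is
then the Clifford torus, which is closed.

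In all cases $\Sigma=X(\rr^2)$, because $\Sigma$ is connected. This proves
c) $\Rightarrow$ d). Together with Lemma~\ref{balance} and Theorems~\ref{suff}
and~\ref{div}, it proves Theorems~\ref{main} and~\ref{equiv}. \qed

\begin{remark}
Theorem~\ref{div} uses only small balls. So in b) it is enough to ask that
$\Sigma$ bisect the balls centered at $p$ of radius less than some $r_p>0$,
for each $p\in\Sigma$.
\end{remark}

\appendix

\section{Minimality in a general manifold}

It is also shown in \cite{BS25} that the $\frac12$-property implies minimality
in any geodesically and stochastically complete manifold. This follows from
the formula below, which is due to Evans \cite{Ev93} in $\rr^n$. The proof
adds one correction term to barriers of the kind used in \cite{Sak24}.

\begin{theorem}
Let $\Omega$ be a smooth domain in a stochastically complete Riemannian
manifold of any dimension. At each $p\in\partial\Omega$,
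\[
u_C(t,p)=\frac12-\frac{\tr S_p}{2\sqrt\pi}\,\sqrt t+O(t)
\qquad\text{as }t\to0 .
\]
\end{theorem}

\begin{proof}
Here $\nabla$ and $\Delta$ are the ambient operators. Let $d$ be the signed
distance to $\partial\Omega$, positive in $\Omega$, and let $r$ be the
distance to $p$. Choose a small compact ball $B$ centered at $p$ on which $d$
and $r^2$ are smooth. Put $\eta=\Delta d$,
$\Gamma(t,s)=(\pi t)^{-1/2}e^{-s^2/4t}$, and
\[
V=\int_0^{d}\Gamma(t,s)\,ds+t\,\Gamma(t,d)\,\eta .
\]
Using $|\nabla d|=1$, $\Gamma_t=\Gamma_{ss}$ and $t\Gamma_s=-s\Gamma/2$, we
get
\[
(\partial_t-\Delta)V=\tfrac12\,d\,\Gamma(t,d)
\big(\eta^2+2\scal{\nabla d}{\nabla\eta}\big)-t\,\Gamma(t,d)\,\Delta\eta .
\]
Both this expression and $V$ are bounded on $(0,1]\times B$, and
$V\to\operatorname{sgn}d$ as $t\to0$. Choose first $C_1$ and then $C_2$ large.
Each of the two functions
\[
w=\pm(2u_C-1-V)-C_1r^2-C_2t
\]
is then negative on $(0,1]\times\partial B$ and satisfies
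$(\partial_t-\Delta)w\le0$. So $\int_B\max(w,0)^2$ is nonincreasing in $t$. It
tends to $0$ as $t\to0$, hence $w\le0$. At $p$ this says that
$|2u_C-1-\sqrt{t/\pi}\,\eta|\le C_2t$, and $\eta(p)=-\tr S_p$.
\end{proof}

\end{document}
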